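# The Szegő–Baxter theta formulas from one step of the Schur algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geronimo, Gesztesy and Holden expressed the solutions of the stationary Szegő–Baxter hierarchy, and their Baker–Akhiezer vectors, in Riemann theta functions. We give a short, complete proof of their theorem. The motion of the auxiliary divisors is read off from one identity, which says that a product of two functions is a nonzero constant. Nonspeciality follows from the residue theorem. Multiple roots and branch points never need separate treatment. We also remove the hypothesis that the coefficients never vanish.

## 1. Introduction

### Previous work

The theorem reproved here is Theorem 3.9 of Geronimo, Gesztesy and Holden [GGH]; all numbering refers to the arXiv version. Gesztesy, Holden, Michor and Teschl [GHMT1, GHMT2] carried the same method over to the Ablowitz–Ladik hierarchy, again assuming $\alpha_n\beta_n\notin\{0,1\}$. These are the simplest proofs of the full statement that I know.

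Several related results go in the opposite direction or concern generic data:

- Miller, Ercolani, Krichever and Levermore [MEKL] construct generic finite-genus Ablowitz–Ladik solutions from spectral data.
- Vekslerchik [V] constructs such solutions from Fay's identity.
- Kuznetsov and Vanhaecke [KV] identify Bäcklund transformations of generic $2\times2$ polynomial matrices with translations on a Jacobian.

### What is new

The main contribution is a simpler proof. It rests on two observations.

**1. The divisor flow comes from one identity.** The Riccati equation for the fundamental function $\phi_n$ factors as

$$
\Big(1+\alpha_n\frac{\phi_{n-1}}{z}\Big)\big(1-\alpha_n\phi_n\big)=1-\alpha_n\beta_n. \tag{$*$}
$$

The right side is a nonzero constant. So the first factor has its poles at the poles of $\phi_{n-1}/z$ and its zeros at the poles of $\phi_n$, with multiplicities. This gives the divisor of the Baker–Akhiezer function, which [GGH] states without details, with no local computation.

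**2. Nonspeciality is automatic.** If an auxiliary divisor were special, the residue theorem would make $\phi_n$ a quotient of holomorphic differentials. It would then be a rational function of $z$, which it visibly is not.

The table lists the parts of the earlier proof that disappear.

| Ingredient in [GGH] | Replacement |
|---|---|
| Classification of special divisors (Theorem A.2), and case analysis of roots that collide, reach a branch point or reach infinity (Lemma 3.6) | The residue theorem |
| Verification of the Riccati equation by substitution, followed by an induction (Lemma 3.2) | One eigenvector relation |
| Series solutions of the Riccati equation at four points (Lemma 3.4) | Four values read off from the definition |
| Explicit differentials of the third kind, two recursions for the constant, and their consistency check (Lemma 3.8) | One recursion |

Section 4 proves the theorem without assuming $\alpha_n\beta_n\ne0$. In [GGH, Remarks 3.1, 3.5, 3.7] this extension is sketched for isolated zeros and is said to require more and more case distinctions in general.

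### Sources of the ideas

The tools are classical. Attaching a divisor to a triple of polynomials goes back to Jacobi; see [M, Ch. IIIa]. Following an eigenvector along the lattice is standard [vMM]. Identity $(*)$ is a complexified step of Schur's algorithm. Tracking poles through such a step is familiar from finite-gap spectral theory and continued fractions [S, Ch. 11], [H]. Step 4 below is the usual construction of a function from its divisor, and the comparison of two expressions for $\beta_n$ in Step 5 is taken from [GGH].

No result of these papers is used in the proof. Beyond elementary algebra and function theory, it uses only the four textbook facts stated in Section 2.3.

## 2. Statement

### 2.1 The system

Fix $p\ge1$. Let $(\alpha_n)_{n\in\mathbb Z}$ and $(\beta_n)_{n\in\mathbb Z}$ be complex sequences with $\alpha_n\beta_n\notin\{0,1\}$. They solve the *$p$th stationary Szegő–Baxter system* if there are a constant $g$ and polynomials

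$$
\begin{aligned}
F_n(z)&=-2\alpha_{n+1}z^p+\dots+2g\alpha_n,\\
G_n(z)&=z^{p+1}+\dots+g,\\
H_n(z)&=2\beta_nz^{p+1}+\dots-2g\beta_{n+1}z
\end{aligned} \tag{1}
$$

such that

$$
U_nM_{n-1}=M_nU_n,\qquad
U_n=\begin{pmatrix}z&\alpha_n\\ \beta_nz&1\end{pmatrix},\qquad
M_n=\begin{pmatrix}G_n&-F_n\\ H_n&-G_n\end{pmatrix}. \tag{2}
$$

This is the zero-curvature form assumed throughout [GGH, §3]. The Appendix derives it from the recursive form of the system.

Since $\det U_n=(1-\alpha_n\beta_n)z\not\equiv0$, the polynomial

$$R=-\det M_n=G_n^2-F_nH_n$$

is independent of $n$. It is monic of degree $2p+2$. As in [GGH], we assume that **the roots of $R$ are simple and nonzero**. In particular $g\neq0$.

### 2.2 The curve and the functions

Let $\mathcal K$ be the compact Riemann surface of $y^2=R(z)$, which has genus $p$. It has four *marked points*: the points $0_\pm=(0,\pm g)$, and the points $\infty_\pm$ at which $y/z^{p+1}\to\mp1$. Thus

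$$\operatorname{div}z=0_++0_--\infty_+-\infty_-.$$

The auxiliary divisors are

$$
D_n=\sum_{\mu}\big(\mu,\,G_n(\mu)\big),\qquad
\widetilde D_n=\sum_{\nu}\big(\nu,\,-G_n(\nu)\big).
$$

Here $\mu$ runs over the roots of $F_n$ and $\nu$ over the roots of $H_n/z$, with multiplicity. By (1), both divisors have degree $p$ and contain no marked point.

The fundamental function is

$$
\phi_n=\frac{G_n+y}{F_n}=\frac{H_n}{G_n-y}. \tag{3}
$$

The hypotheses are invariant under shifts of $n$, so we take the reference site $n_0$ of [GGH] to be $0$. The Baker–Akhiezer vector $(\psi_{1,n},\psi_{2,n})$ is defined by $\psi_{1,0}=1$, $\psi_{2,0}=\phi_0$ and

$$
\frac{\psi_{1,n}}{\psi_{1,n-1}}=z+\alpha_n\phi_{n-1},\qquad
\frac{\psi_{2,n}}{\psi_{2,n-1}}=1+\frac{\beta_nz}{\phi_{n-1}}\qquad(n\in\mathbb Z). \tag{4}
$$

Step 2 below shows that neither right side vanishes identically.

### 2.3 Classical facts

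Fix a canonical homology basis $a_j,b_j$. Let $\omega=(\omega_1,\dots,\omega_p)$ be the normalized holomorphic differentials and $\tau$ the period matrix, with columns $\tau_j$. We write $\equiv$ for congruence modulo $\mathbb Z^p+\tau\mathbb Z^p$. The Riemann theta function $\theta$ is $\mathbb Z^p$-periodic and satisfies

$$\theta(w-\tau_j)=e^{2\pi iw_j-\pi i\tau_{jj}}\,\theta(w).$$

Fix an unmarked base point $Q_0$. Cut $\mathcal K$ along the cycles into a simply connected polygon whose interior contains $Q_0$ and the marked points. For distinct marked points $S,T$, let $\omega_{S,T}$ be the differential with zero $a$-periods whose only poles are simple ones at $S$ and $T$, with residues $1$ and $-1$. Put

$$
A(P)=\int_{Q_0}^P\omega,\qquad E_{S,T}(P)=\exp\int_{Q_0}^P\omega_{S,T}.
$$

Both are single-valued on the polygon, where $E_{S,T}$ is meromorphic with divisor $S-T$. Values at marked points are taken in the polygon. Beyond it, all integrals are continued along the same path. We extend $A$ additively to divisors.

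An effective divisor $D$ of degree $p$ is *nonspecial* if no nonzero holomorphic differential has divisor $\ge D$. We use the following facts [FK, §§III.3, III.6, III.7, VI.2–3].

- **(F1)** The holomorphic differentials on $\mathcal K$ are $q(z)\,dz/y$, where $q$ is a polynomial of degree less than $p$.
- **(F2)** (Abel) $A(\operatorname{div}f)\equiv0$ for every nonzero meromorphic function $f$.
- **(F3)** (Reciprocity) $\oint_{b_j}\omega_{S,T}=2\pi i\,\big(A(S)-A(T)\big)_j$.
- **(F4)** (Riemann) Let $\Xi$ be the vector of Riemann constants. If $D$ is nonspecial and $e\equiv A(D)$, then the zero divisor of $P\mapsto\theta(\Xi+e-A(P))$ is exactly $D$.

### 2.4 The theorem

Fix a vector $e_0\equiv A(D_0)$ and set

$$
e_n=e_0+n\big(A(\infty_+)-A(0_-)\big),\qquad
\tilde e_n=e_n+A(\infty_-)-A(0_-). \tag{5}
$$

Define

$$
\Theta_n(P)=\theta\big(\Xi+e_n-A(P)\big),\qquad
\widetilde\Theta_n(P)=\theta\big(\Xi+\tilde e_n-A(P)\big),\qquad
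r_n=\frac{\widetilde\Theta_n}{\Theta_n},
$$

and

$$
X=E_{0_-,\infty_-},\qquad Y=E_{0_-,\infty_+},\qquad
\kappa=-\frac{(X/z)(0_-)}{X(\infty_+)},\qquad
\lambda=(Y/z)(\infty_+).
$$

The constants $\kappa$ and $\lambda$ are finite and nonzero.

**Theorem 1** ([GGH, Theorem 3.9]). *For every $n\in\mathbb Z$ the following hold.*

**(i)** *The divisors $D_n$ and $\widetilde D_n$ are nonspecial, and the Abel map linearizes them:*

$$A(D_n)\equiv e_n,\qquad A(\widetilde D_n)\equiv\tilde e_n.$$

**(ii)** *As meromorphic functions on $\mathcal K$,*

$$
\phi_n=C_n\frac{\widetilde\Theta_n}{\Theta_n}X,\qquad
\psi_{1,n}=B_n\frac{\Theta_n}{\Theta_0}Y^n,\qquad
\psi_{2,n}=C_nB_n\frac{\widetilde\Theta_n}{\Theta_0}XY^n, \tag{6}
$$

*where*

$$
C_n=\frac{\kappa^n}{\alpha_0\,X(0_+)\,r_0(0_+)},\qquad
B_n=\lambda^{-n}\,\frac{\Theta_0(\infty_+)}{\Theta_n(\infty_+)}. \tag{7}
$$

**(iii)** *The coefficients are given by*

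$$
\alpha_n=\alpha_0\,\kappa^{-n}\frac{r_0(0_+)}{r_n(0_+)},\qquad
\beta_n=\beta_0\,\kappa^{n}\frac{r_n(\infty_+)}{r_0(\infty_+)},\qquad
\alpha_n\beta_n=\frac{X(\infty_+)\,r_n(\infty_+)}{X(0_+)\,r_n(0_+)}.
$$

**Dictionary with [GGH].** These are all the assertions of the original theorem, with the same constants.

- $D_n$ and $\widetilde D_n$ are $\mathcal D_{\hat{\underline\mu}(n)}$ and $\mathcal D_{\hat{\underline\nu}(n)}$.
- $C_n$ and $B_n$ are $C(n)$ and $C(n,n_0)$.
- $X(0_+)$, $X(\infty_+)$ and $(X/z)(0_-)$ are the exponentials of $\omega_0^{0,+}$, $\omega_0^{\infty_+}$ and $\omega_0^{0,-}$ for the pair $(P_{0,-},P_{\infty_-})$.
- $\lambda=\exp\omega_0^{\infty_+}(P_{0,-},P_{\infty_+})$.
- By (i), $\Theta_n(P)$ and $\widetilde\Theta_n(P)$ are $\theta(\underline z(P,\hat{\underline\mu}(n)))$ and $\theta(\underline z(P,\hat{\underline\nu}(n)))$.

Since $\theta$ is only quasi-periodic, the formulas require compatible representatives in $\mathbb C^p$ for the Abel images. Formula (5) makes explicit the ones used in [GGH].

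## 3. Proof of Theorem 1

### Step 1. Zeros and poles of $\phi_n$

Substituting (1) into (3) gives

$$
\phi_n(\infty_+)=\beta_n,\qquad
\frac1{\phi_n}(0_+)=\alpha_n,\qquad
\frac{\phi_n}{z}(0_-)=-\beta_{n+1},\qquad
\frac{z}{\phi_n}(\infty_-)=-\alpha_{n+1}. \tag{8}
$$

Drop the index $n$, and let $*$ denote the sheet exchange $y\mapsto-y$. By (3), as polynomials in an indeterminate $t$,

$$F\,(t-\phi)(t-\phi^*)=Ft^2-2Gt+H.$$

The polynomials $F,G,H$ have no common root, since it would be a multiple root of $R$. By Gauss's lemma, the least order of the coefficients of a polynomial in $t$ is additive under multiplication. Hence, at every finite point of $\mathcal K$,

$$\operatorname{ord}F+\min(0,\operatorname{ord}\phi)+\min(0,\operatorname{ord}\phi^*)=0.$$

So if $D$ is the divisor of finite poles of $\phi$, then $D+D^*$ is the zero divisor of $F(z)$ on $\mathcal K$. The $z$-coordinates of the points of $D$ are therefore the roots of $F$, with multiplicity. At these points $G-y=H/\phi=0$. Thus $D=D_n$.

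The same argument applied to $1/\phi=(G-y)/H$ shows that the finite zeros of $\phi$ form the divisor $0_-+\widetilde D_n$. Adding the behaviour at infinity from (8), we obtain

$$
\phi_n\text{ has zero divisor }0_-+\widetilde D_n\text{ and polar divisor }\infty_-+D_n. \tag{9}
$$

### Step 2. The Schur step

Work over the field of meromorphic functions on $\mathcal K$. By (3), the vector $v_n=(1,\phi_n)^\top$ spans the kernel of the nonzero matrix $M_n+yI$. By (2), $U_nv_{n-1}$ lies in this kernel, so it equals $u_nv_n$ for some function $u_n$. In components,

$$
z+\alpha_n\phi_{n-1}=u_n,\qquad \beta_nz+\phi_{n-1}=u_n\phi_n. \tag{10}
$$

Subtracting $\alpha_n$ times the second equation from the first gives

$$u_n(1-\alpha_n\phi_n)=(1-\alpha_n\beta_n)z,$$

which is $(*)$. In particular $u_n$ is not the zero function. By (10), the two ratios in (4) are $u_n$ and $u_n\phi_n/\phi_{n-1}$. Hence $\psi_{2,n}=\phi_n\psi_{1,n}$.

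The first factor of $(*)$ is $u_n/z$. Its polar divisor is that of $\phi_{n-1}/z$, namely $0_++D_{n-1}$. Its zero divisor is the polar divisor of the second factor, namely $\infty_-+D_n$. Thus

$$
\operatorname{div}(u_n/z)=(\infty_-+D_n)-(0_++D_{n-1}). \tag{11}
$$

Adding $\operatorname{div}z$ and telescoping gives, for all $n\in\mathbb Z$,

$$
\operatorname{div}\psi_{1,n}=D_n-D_0+n\,(0_--\infty_+). \tag{12}
$$

By (F2), formulas (12) and (9) give the two congruences in (i).

### Step 3. Nonspeciality

Suppose that $\eta\ne0$ is a holomorphic differential with $\operatorname{div}\eta\ge D_n$. By (9), the only possible pole of $\phi_n\eta$ is a simple one at $\infty_-$. The residues of a differential sum to zero, so $\phi_n\eta$ is holomorphic. By (F1), $\phi_n=(\phi_n\eta)/\eta$ is then a rational function of $z$. This contradicts $\phi_n-\phi_n^*=2y/F_n$.

For $\widetilde D_n$, apply the same argument to $1/\phi_n$. This proves (i).

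### Step 4. The theta quotients

The quotient $\theta(\Xi+e'-A(P))/\theta(\Xi+e-A(P))$ and the function $E_{S,T}(P)$ are unchanged when $P$ goes around $a_j$. Around $b_j$ they are multiplied by

$$e^{2\pi i(e'-e)_j}\qquad\text{and}\qquad e^{2\pi i(A(S)-A(T))_j}$$

respectively, the latter by (F3). By (5), these factors cancel in $r_nX$ and in $(\Theta_n/\Theta_0)Y^n$. Both expressions are therefore meromorphic functions on $\mathcal K$.

By (i) and (F4), their divisors are those in (9) and (12). So they are constant multiples of $\phi_n$ and $\psi_{1,n}$. Since $\psi_{2,n}=\phi_n\psi_{1,n}$, we obtain (6) with some nonzero constants $C_n$ and $B_n$.

### Step 5. The constants

By (F4), no $\Theta_n$ or $\widetilde\Theta_n$ vanishes at a marked point. Each $u_m/z=1+\alpha_m\phi_{m-1}/z$ equals $1$ at $\infty_+$, and hence so does $z^{-n}\psi_{1,n}$. By (6), this is the formula for $B_n$ in (7).

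Next, insert $\phi_n=C_nr_nX$ into (8):

$$
\alpha_n=\frac{1}{C_n\,r_n(0_+)X(0_+)},\qquad
\beta_n=C_n\,r_n(\infty_+)X(\infty_+)=-C_{n-1}\,r_{n-1}(0_-)\,\frac Xz(0_-). \tag{13}
$$

By (5) we have $e_n-A(\infty_+)=e_{n-1}-A(0_-)$, and likewise for $\tilde e_n$. Hence $r_n(\infty_+)=r_{n-1}(0_-)$. The two expressions for $\beta_n\neq0$ now give $C_n=\kappa C_{n-1}$, so $C_n=\kappa^nC_0$.

The first equation of (13) at $n=0$ determines $C_0$, which completes (7). Dividing the formulas for $\alpha_n$ and $\beta_n$ in (13) by their values at $n=0$ gives the first two formulas of (iii). Multiplying them together gives the third. $\qquad\blacksquare$

## 4. Vanishing coefficients

This section is not needed for Theorem 1. Keep (1), (2) and the assumption on $R$, but assume only that $\alpha_n\beta_n\neq1$ for all $n$.

Since $R$ is not a square, $F_n$ and $H_n$ are nonzero polynomials, though their degrees may drop. Add $(p-\deg F_n)\,\infty_-$ to $D_n$ and $(p+1-\deg H_n)\,\infty_+$ to $\widetilde D_n$. Both divisors then still have degree $p$.

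**Theorem 2.** *In this setting, part (i) of Theorem 1, the formulas (6), and the formula for $B_n$ remain true. Moreover, $C_n=\kappa^nC_0$ with $C_0\ne0$, and*

$$
\alpha_n=\frac{\kappa^{-n}}{C_0X(0_+)}\,\frac{\Theta_n(0_+)}{\widetilde\Theta_n(0_+)},\qquad
\beta_n=C_0\,\kappa^nX(\infty_+)\,\frac{\widetilde\Theta_n(\infty_+)}{\Theta_n(\infty_+)},
$$

*where no denominator vanishes.*

*Proof.* Formulas (8) and (9) still hold. The argument at finite points is unchanged, and the orders at $\infty_\pm$ are read off from (3). By definition, $D_n$ avoids $0_-$ and $\infty_+$, while $\widetilde D_n$ avoids $0_+$ and $\infty_-$. In particular, $\phi_{n-1}/z$ still has polar divisor $0_++D_{n-1}$.

If $\alpha_n\ne0$, the proof of (11) is unchanged. If $\alpha_n=0$, then (10) gives $u_n=z$ and $\phi_n=\beta_n+\phi_{n-1}/z$. The polar divisors of $\phi_n$ and $\phi_{n-1}/z$ then coincide, so both sides of (11) are zero.

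Steps 3 and 4 are unchanged. By (F4), the values $\Theta_n(\infty_+)$, $\Theta_n(0_-)$ and $\widetilde\Theta_n(0_+)$ are nonzero. So Step 5 still yields $B_n$ and (13), with $1/r_n$ read as $\Theta_n/\widetilde\Theta_n$. It also yields $C_n=\kappa C_{n-1}$ whenever $\beta_n\neq0$.

At least one $\beta_n$ is nonzero. Otherwise the $(2,1)$ entry of (2) would give $H_{n-1}=zH_n$ for all $n$, which is impossible for nonzero polynomials of bounded degree. It therefore suffices to show that $C_n/C_{n-1}$ is independent of $n$.

By (4), (6) and the formula for $B_n$,

$$
1+\frac{\beta_nz}{\phi_{n-1}}
=\frac{C_n}{C_{n-1}}\cdot\frac{\Theta_{n-1}(\infty_+)}{\Theta_n(\infty_+)}\cdot\frac{\widetilde\Theta_n}{\widetilde\Theta_{n-1}}\cdot\frac Y\lambda .
$$

By (F2) applied to $z$, there is a path from $Q_0$ to $0_+$ along which $\int\omega$ equals $A(\infty_+)+A(\infty_-)-A(0_-)$. Fix such a path and evaluate the identity at its endpoint. The left side equals $1$ by (8). On the right, each $\widetilde\Theta_m$ takes the value $\Theta_m(\infty_+)$ by (5), so the theta factors cancel. Hence $C_n/C_{n-1}$ is the value of $\lambda/Y$ at the end of this path, which does not depend on $n$. $\qquad\blacksquare$

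## Appendix. The recursive form of the system

Write $f^\pm(n)=f(n\pm1)$. In [GGH, §2] one sets $f_0=-2\alpha^+$, $g_0=1$, $h_0=2\beta$, and

$$
\begin{aligned}
g_{\ell+1}-g_{\ell+1}^-&=\alpha h_\ell^-+\beta f_\ell,\\
f_{\ell+1}^-&=f_\ell-\alpha(g_{\ell+1}+g_{\ell+1}^-),\\
h_{\ell+1}&=h_\ell^-+\beta(g_{\ell+1}+g_{\ell+1}^-)
\end{aligned}
$$

for $0\le\ell<p$. The $p$th system requires $f_p=2g\alpha$ and $h_p^-=-2g\beta$ for a constant $g$.

With $g_{p+1}=g$ and $f_{p+1}=h_{p+1}=0$, the three recursions then also hold for $\ell=p$. The polynomials

$$
F=\sum_{\ell=0}^pf_\ell z^{p-\ell},\qquad
G=\sum_{\ell=0}^{p+1}g_\ell z^{p+1-\ell},\qquad
H=\sum_{\ell=0}^ph_\ell z^{p+1-\ell}
$$

have the form (1). Coefficient by coefficient, the recursions and their initial values say that the entries $W_{11},W_{12},W_{21}$ of $W=UM^--MU$ vanish. Since $M$ and $M^-$ are traceless,

$$0=\operatorname{tr}\big(\operatorname{adj}(U)\,W\big)=W_{11}-\alpha W_{21}-\beta zW_{12}+zW_{22}.$$

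Hence $W_{22}=0$ as well, which proves (2).

## References

**[FK]** H. M. Farkas and I. Kra, *Riemann Surfaces*, 2nd ed., Graduate Texts in Mathematics 71, Springer, 1992.

**[GGH]** J. S. Geronimo, F. Gesztesy and H. Holden, *Algebro-geometric solutions of a discrete system related to the trigonometric moment problem*, arXiv:math/0408073 (2004).

**[GHMT1]** F. Gesztesy, H. Holden, J. Michor and G. Teschl, *Algebro-geometric finite-band solutions of the Ablowitz–Ladik hierarchy*, Int. Math. Res. Not. 2007, Art. ID rnm082; arXiv:nlin/0611055.

**[GHMT2]** F. Gesztesy, H. Holden, J. Michor and G. Teschl, *Soliton Equations and Their Algebro-Geometric Solutions. Volume II: (1+1)-Dimensional Discrete Models*, Cambridge University Press, 2008.

**[H]** A. N. W. Hone, *Continued fractions and Hankel determinants from hyperelliptic curves*, arXiv:1907.05204.

**[KV]** V. Kuznetsov and P. Vanhaecke, *Bäcklund transformations for finite-dimensional integrable systems: a geometric approach*, J. Geom. Phys. 44 (2002), 1–40; arXiv:nlin/0004003.

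**[MEKL]** P. D. Miller, N. M. Ercolani, I. M. Krichever and C. D. Levermore, *Finite genus solutions to the Ablowitz–Ladik equations*, Comm. Pure Appl. Math. 48 (1995), 1369–1440.

**[M]** D. Mumford, *Tata Lectures on Theta II*, Birkhäuser, 1984.

**[S]** B. Simon, *Orthogonal Polynomials on the Unit Circle*, Parts 1 and 2, American Mathematical Society, 2005.

**[vMM]** P. van Moerbeke and D. Mumford, *The spectrum of difference operators and algebraic curves*, Acta Math. 143 (1979), 93–154.

**[V]** V. E. Vekslerchik, *Finite genus solutions for the Ablowitz–Ladik hierarchy*, J. Phys. A 32 (1999), 4983–4994; arXiv:solv-int/9903004.
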